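# Conformal measures on the ends of a hyperbolic manifold: a last-exit proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Falk and Tukia proved that if the Poincaré series of a Kleinian group converges at $\alpha$, then the $\alpha$-conformal measures on the limit set split according to the ends of the quotient, and every end that has an end limit point carries such a measure. We give a short, self-contained proof. For each end we find one compact set that receives a fixed fraction of the mass of every conformal measure carried by that end. This single inequality gives both the existence of the measures and their extension from the end group to the whole group.

## 1. Introduction

### Definitions

Let $\mathbb B$ be the Poincaré ball of dimension $n\ge2$, with hyperbolic distance $d$ and boundary sphere $\mathbb S$, and put $\overline{\mathbb B}=\mathbb B\cup\mathbb S$. Let $\Gamma$ be a non-elementary discrete group of isometries of $\mathbb B$. It may be infinitely generated, have torsion, or reverse orientation. Write $\Lambda=\Lambda(\Gamma)$ for its limit set, and put
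$$\Omega=\mathbb S\setminus\Lambda,\qquad M=\mathbb B/\Gamma,\qquad \overline M=(\mathbb B\cup\Omega)/\Gamma .$$
Let $\pi$ be the quotient map. Throughout, $\alpha>0$ satisfies
$$\sum_{g\in\Gamma}e^{-\alpha d(0,g0)}<\infty .$$

For a Borel measure $m$ on $\overline{\mathbb B}$ and an isometry $g$, define $m_g$ by
$$m_g(gY)=\int_Y|g'|^\alpha\,dm .$$
The chain rule gives $(m_h)_g=m_{gh}$. For a group $H$, we call $m$ *$H$-conformal* if $m_h=m$ for all $h\in H$. Finiteness is not part of this definition. A measure is *carried by* a set if the complement of that set is null.

The following notions are those of [1]. An *end of $M$* is a connected open subset with non-compact closure and non-empty compact boundary. An *end of $\Gamma$* is a component $E$ of the preimage in $\mathbb B$ of an end of $M$. Its stabilizer is denoted by $\Gamma_E$.

A point $\xi\in\mathbb S$ is an *endpoint* of $E$ if $d(x,\mathbb B\setminus E)\to\infty$ as $x\to\xi$ along a geodesic ray. The choice of ray does not matter, since two rays to $\xi$ stay a bounded distance apart. The endpoints form a Borel set $A(E)$. Clearly $A(gE)=gA(E)$, and disjoint ends have disjoint sets of endpoints. The set of *end limit points* is
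$$\Lambda_e(E)=A(E)\cap\Lambda(\Gamma_E).$$

Ends $E_1,\dots,E_q$ of $\Gamma$ form a *complete collection* if the sets $\pi(E_i)$ are pairwise disjoint and
$$Q=\overline M\setminus\bigcup_i\big(\pi(E_i)\cup\partial_\infty\pi(E_i)\big)$$
is compact. Here $\partial_\infty$ denotes the part of the closure that lies in $\Omega/\Gamma$. The set $Q$ is compact, in particular, if $M\setminus\bigcup_i\pi(E_i)$ is.

**Theorem** (Anderson–Falk–Tukia [1, Theorem 4.6 and Proposition 4.5]). *Let $E_1,\dots,E_q$ be a complete collection of ends, and put $\Lambda_i=\Lambda_e(E_i)$. Let $\mathcal M$ be the set of finite $\Gamma$-conformal measures carried by $\Lambda$. Let $\mathcal M_i$ be the set of finite $\Gamma_{E_i}$-conformal measures carried by $\Lambda_i$.*

**(a) Extension.** *Every $m\in\mathcal M_i$ has a unique extension $m^*\in\mathcal M$ carried by $\Gamma\Lambda_i$.*

**(b) Existence.** *If $\Lambda_i\ne\emptyset$, then $\mathcal M_i$ contains a non-zero measure.*

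**(c) Decomposition.** *The map $(m_1,\dots,m_q)\mapsto m_1^*+\dots+m_q^*$ is a bijection from $\mathcal M_1\times\dots\times\mathcal M_q$ onto $\mathcal M$. Its inverse is restriction to the sets $\Lambda_i$, and the summands are mutually singular.*

*In particular, if $p$ of the sets $\Lambda_i$ are non-empty, then $\mathcal M$ contains $p$ mutually singular non-zero measures.*

### Previous work

Bishop and Jones [2, Corollary 1.3] treated $n=3$ and $\alpha=2$ for tame, geometrically infinite groups of the second kind with injectivity radius bounded below. In that setting they also obtained uniqueness and ergodicity for each geometrically infinite end. The general theorem is due to Anderson, Falk and Tukia [1], and theirs is the only proof I know. The later paper [3] quotes their existence and extension results. Thomsen [7] has related results for directed graphs.

The proof in [1] has three analytic steps.

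1. It establishes a shadow lemma that is uniform over measures and over Möbius conjugations (Lemmas 4.2 and 4.3). This is done by re-examining the proof of [8, Lemma 2C].
2. For existence, it modifies the given end and places it in an auxiliary complete collection. It then shows that a weak limit of orbital measures gives no mass to any other end (Theorem 4.4). This uses shrinking neighbourhoods of the other end limit sets, uniform estimates on these neighbourhoods, and an exhaustion by closed sets.
3. For extension, it uses a second covering by shadows (Proposition 4.5).

### What is new

The contribution of this note is the proof. For each end $E$ we construct a compact set $K\subset\overline{\mathbb B}$ and a constant $W<\infty$ such that
$$\mu(\overline{\mathbb B})\le W\mu(K)$$
for every $\Gamma$-conformal measure $\mu$, finite or not, that is carried by the deep part of $\Gamma E$ together with its endpoints. The precise statement is Lemma 2.

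As an upper bound for $\mu(\overline{\mathbb B})$, this inequality gives (a). As a lower bound for $\mu(K)$, it survives weak limits and gives (b). It replaces all three steps above. The existence proof never looks at another end, and it does not need to locate all the mass of the weak limit. Only elementary hyperbolic geometry and measure theory are assumed.

Several ingredients are borrowed. Lemma 1 is the easy half of Sullivan's shadow lemma [5], with its usual consequence. Limits of escaping orbital measures come from [6] and [1]. The formula for $m^*$ and the idea of Corollary 3 are from [1]. Cutting a path at its last exit from a set is a standard device for transient Markov chains. Sets of rays that avoid the orbit of a compact set are used for a different purpose by Schapira and Tapie [4].

## 2. Shadows

For $x\in\mathbb B$ and $z\in\overline{\mathbb B}$, let $[x,z]\subset\mathbb B$ be the geodesic segment or ray from $x$ to $z$. Put
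$$\rho(x)=d(x,\Gamma0).$$
A point $\xi\in\mathbb S$ is *conical* if $\rho$ does not tend to infinity along a ray to $\xi$. Given $R>0$, define for $g\in\Gamma$ the closed shadow and its weight
$$O_g=\{z\in\overline{\mathbb B}: d(g0,[0,z])\le R\},\qquad w_g=\big(4e^{2R}e^{-d(0,g0)}\big)^\alpha .$$
By hypothesis, $W=\sum_g w_g$ is finite.

**Lemma 1.** *If $\mu$ is $\Gamma$-conformal, then*
$$\mu(O_g\cap gY)\le w_g\,\mu(Y)\tag{1}$$
*for all $g\in\Gamma$ and all Borel sets $Y$. If $\mu$ is also finite, then the conical points form a null set.*

*Proof.* For $x\in\mathbb B$, the number $1-|x|^2=\cosh^{-2}(d(0,x)/2)$ lies between $e^{-d(0,x)}$ and $4e^{-d(0,x)}$. Hence, for $z\in\mathbb B$,
$$|g'(z)|=\frac{1-|gz|^2}{1-|z|^2}\le4e^{d(0,z)-d(0,gz)}.\tag{2}$$
If $gz\in O_g$, the triangle inequality gives $d(0,gz)\ge d(0,g0)+d(0,z)-2R$, so $|g'(z)|^\alpha\le w_g$. By continuity along $[0,gz]$, this bound also holds when $gz\in O_g\cap\mathbb S$. Integrating it over $Y\cap g^{-1}O_g$ gives (1).

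If $\mu$ is finite, then $\sum_g\mu(O_g)<\infty$ by (1). Every conical point lies in infinitely many $O_g$ for some integer $R$, so the Borel–Cantelli lemma finishes the proof. ∎

## 3. The last exit

Fix an end $E$ of $\Gamma$, and write
$$H=\Gamma_E,\qquad A=A(E),\qquad U=\Gamma E .$$
The components of $U$ are the sets $gE$, one for each coset $gH$. Since $\pi(\partial U)$ lies in the compact boundary of $\pi(E)$, we can fix $R>0$ such that
$$\rho<R\quad\text{on }\partial U .$$
From now on $O_g$, $w_g$ and $W$ refer to this $R$.

Pick $y\in\mathbb B\setminus U$. For $x\in E$, a nearest point of $\mathbb B\setminus E$ lies on $\partial U$, and the orbit $\Gamma y$ misses $E$. Therefore
$$\rho(x)-R\le d(x,\mathbb B\setminus E)\le\rho(x)+d(0,y).$$
So for any ray to a point $\xi\in\mathbb S$,
$$\xi\in\Gamma A\iff\text{the ray eventually lies in $U$, and $\rho\to\infty$ along it.}\tag{3}$$

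Now define
$$V=\{x\in U:\rho(x)\ge R\},\qquad C=\{x\in V:d(0,x)\le R\},$$
$$K=\{z\in\overline{\mathbb B}:[x,z]\subset V\text{ for some }x\in C\}.$$
The set $V$ is the deep part of $U$. It is $\Gamma$-invariant, and it is closed in $\mathbb B$ by the choice of $R$. Hence $C$ is a compact subset of $U$. The set $K$ consists of the points that can be seen from $C$ without leaving $V$.

**Lemma 2.**

(i) *$K$ is compact, and every non-conical point of $K\cap\mathbb S$ lies in $\Gamma A$.*

(ii) *$K$ meets $gA$ for only finitely many cosets $gH$.*

(iii) *$V\cup\Gamma A\subset\bigcup_{g\in\Gamma}(O_g\cap gK)$.*

*Consequently, every $\Gamma$-conformal measure $\mu$ carried by $V\cup\Gamma A$, finite or not, satisfies*
$$\mu(\overline{\mathbb B})\le W\mu(K).\tag{4}$$

*Proof.* (i) In the Klein model, $[x,z]\subset V$ means that $(1-t)x+tz\in V$ for all $t\in[0,1)$. This is a closed condition on $(x,z)\in C\times\overline{\mathbb B}$, so $K$ is the projection of a compact set. The second claim follows from (3).

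(ii) If $\xi\in K\cap gA$, then some ray from $C$ to $\xi$ lies in $U$ and eventually in $gE$. Being connected, it lies entirely in $gE$, so $gE$ meets $C$. But the compact set $C\subset U$ meets only finitely many components of $U$.

(iii) Let $z\in V\cup\Gamma A$, and let $x$ be the **last** point of $[0,z]$ at which $\rho\le R$. It exists because $\rho(0)=0$ and, if $z\in\Gamma A$, because of (3).

We have $\rho\ge R$ on $[x,z]$, so $[x,z]$ misses $\partial U$. It also meets $U$, so $[x,z]\subset V$. Choose $g\in\Gamma$ with $d(x,g0)\le R$. Then $z\in O_g$. Moreover $g^{-1}x\in C$ and $[g^{-1}x,g^{-1}z]\subset V$, so $z\in gK$.

Finally, (4) follows from (iii) by summing (1) over $g$, with $Y=K$. ∎

The same covering shows that end limit points can be defined with either limit set.

**Corollary 3.** $\Lambda_e(E)=A\cap\Lambda$.

*Proof.* Let $\xi\in A\cap\Lambda$. We must show that $\xi\in\Lambda(H)$. Choose $\gamma_k\in\Gamma$ with $\gamma_k0\to\xi$. Apply (iii) to $\gamma_k^{-1}\xi$ and translate back by $\gamma_k$. This gives $g_k\in\Gamma$ with
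$$d(g_k0,[\gamma_k0,\xi])\le R,\qquad \xi\in g_kK .$$
The rays $[\gamma_k0,\xi]$ shrink to $\xi$ in the Euclidean metric, so $g_k0\to\xi$. Each $g_k^{-1}A$ meets $K$, so by (ii) we may pass to a subsequence on which the coset $g_k^{-1}H$ is constant. Then $g_kg_1^{-1}\in H$, so the points $g_k0$ lie in a single $H$-orbit. ∎

## 4. Proof of the theorem

In parts (a) and (b) we use the notation of Section 3 with $E=E_i$.

Let $X\subset\overline{\mathbb B}$ be the convex hull of $\Lambda$, which in the Klein model is the Euclidean convex hull. It is compact and $\Gamma$-invariant, and $X\cap\mathbb S=\Lambda$. Since $\Lambda$ has more than one point, $X$ contains a ray to each point of $\Lambda$.

**(a) Extension.** A $\Gamma$-conformal extension of $m$ must equal $m_g$ on $g\Lambda_i$. The set $g\Lambda_i$ and the finite measure $m_g$ depend only on the coset $gH$, and different cosets give disjoint sets. So the only candidate is
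$$m^*=\sum_{gH\in\Gamma/H}m_g .$$
This measure extends $m$ and is carried by $\Gamma\Lambda_i$. It is $\Gamma$-conformal because $\Gamma$ permutes the summands. By Lemma 2(ii), only finitely many summands give mass to $K$. Thus $m^*(K)<\infty$, and $m^*$ is finite by (4).

**(b) Existence.** Let $z_k$ tend to a point of $\Lambda_i$ along a ray in $X$. By (3), $\rho(z_k)\to\infty$, and we may assume that $z_k\in V$. The measure
$$\sum_{g\in\Gamma}(\delta_{z_k})_g=\sum_{g\in\Gamma}|g'(z_k)|^\alpha\,\delta_{gz_k}$$
is $\Gamma$-conformal. It is finite by (2), since $d(0,gz_k)\ge d(0,g0)-d(0,z_k)$. Normalize it to a probability measure $\mu_k$. Then $\mu_k(K)\ge1/W$ by (4).

Let $\mu$ be a weak limit of a subsequence of $(\mu_k)$. It is $\Gamma$-conformal because each $|g'|$ is continuous on $\overline{\mathbb B}$. It is carried by $X\cap\mathbb S=\Lambda$, because $\Gamma z_k\subset X$ and $d(0,\Gamma z_k)=\rho(z_k)\to\infty$. Since $K$ is compact,
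$$\mu(K)\ge1/W>0 .$$
The conical points are null by Lemma 1. The other points of $K\cap\Lambda$ lie in $\Gamma\Lambda_i$, by Lemma 2(i) and Corollary 3. Hence $\mu(g\Lambda_i)>0$ for some $g$, and so $\mu(\Lambda_i)>0$. The restriction of $\mu$ to the $H$-invariant set $\Lambda_i$ is a non-zero element of $\mathcal M_i$.

**(c) Decomposition.** The open sets $U_i=\Gamma E_i$ are pairwise disjoint, and hence so are the sets $\Gamma\Lambda_i$. This gives mutual singularity. It also shows that $\sum_j m_j^*$, which belongs to $\mathcal M$ by (a), restricts to $m_i$ on $\Lambda_i$. It remains to prove surjectivity.

Choose a compact set $L\subset\mathbb B\cup\Omega$ with $\pi(L)\supset Q$. Then $L\cap X$ is a compact subset of $\mathbb B$, and its translates cover $(X\cap\mathbb B)\setminus\bigcup_iU_i$. So $\rho$ is bounded on the latter set.

If $\xi\in\Lambda$ is not conical, a ray to $\xi$ in $X$ therefore eventually lies in $\bigcup_iU_i$. By connectedness it eventually lies in a single $U_i$. By (3) and Corollary 3, $\xi\in\Gamma\Lambda_i$.

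By Lemma 1, every $\mu\in\mathcal M$ is thus the sum of its restrictions to the invariant sets $\Gamma\Lambda_i$. By the uniqueness in (a), these restrictions are the measures $(\mu|_{\Lambda_i})^*$. ∎

## 5. Complements

The proof is now complete. The same argument also gives three supplementary statements from [1].

**Measures on the whole sphere.** Suppose that $M\setminus\bigcup_i\pi(E_i)$ is compact. Then the theorem holds with $\mathbb S$ in place of $\Lambda$ and $A(E_i)$ in place of $\Lambda_i$, and every $A(E_i)$ carries a non-zero measure. To see this, repeat Section 4 with $X=\overline{\mathbb B}$ and $L\subset\mathbb B$, omitting Corollary 3. In (b), take any points $z_k\in E_i$ with $\rho(z_k)\to\infty$. They exist because $\pi(E_i)$ has non-compact closure.

**The weak limit stays in the end.** The measure $\mu$ in (b) is in fact carried by $\Gamma\Lambda_i$. For finite $F\subset\Gamma$, Lemma 2(iii) and (1) give
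$$\mu_k(FK)\ge1-\sum_{g\notin F}w_g .$$
Since $FK$ is compact, the same bound holds for $\mu$. Hence $\mu(\Gamma K)=1$, and the claim follows as in (b).

**Ends with boundary.** In this variant, ends are open subsets of $\overline M$ whose boundary in $\overline M$ is compact. A collection is complete if the complement of its union in $\overline M$ is compact. Let $E$ and $U$ denote the parts of the lifts that lie in $\mathbb B$.

For each $r$, the $r$-neighbourhood of $X\cap\mathbb B$ accumulates on $\mathbb S$ only at $\Lambda$. The compactness argument in (c) therefore bounds $\rho$ on the part of $\partial U$ in that neighbourhood. It follows that (3) still holds for rays in $X$. Conjugate $\Gamma$ so that $0\in X$, choose $R$ with $\rho<R$ on $\partial U\cap X$, and replace $V$ and $A$ by $V\cap X$ and $A\cap\Lambda$. All the geodesics used in Lemma 2, Corollary 3 and Section 4 then lie in $X$, and those proofs apply unchanged.
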